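# A Short Proof of the Optimal Clustering Rate for Multi-layer Networks under Mixture Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu, Li and Xia showed that the minimax error of clustering the layers of a mixture multi-layer stochastic block model is $\exp(-[1+o(1)]I^*)$, where $I^*$ is the Chernoff information between the two components. They also showed that one likelihood refinement of an accurate initialization attains this rate. We give short, self-contained proofs of both statements. For the upper bound we condition on the layer being classified, so that the main estimation error becomes a scalar average. Markov's inequality for a product of hyperbolic cosines then controls this average for all initial layer labels at once. The argument needs less from the initialization: with boundedly many communities, the initial layer labels only have to be consistent. The lower bound follows from one second-difference inequality and a suitable exponential tilt. Both proofs cover binary and Poisson networks.

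## 1 Introduction

Brain imaging, trade and ecology all produce samples of networks on a shared set of vertices. The networks, called layers, often come from more than one population, and a basic task is to sort them accordingly. Jing et al. (2021) introduced the mixture multi-layer stochastic block model (MMSBM) for this purpose and proved polynomial error bounds for a tensor method.

Sharp exponential rates in clustering are usually attained by refining a rough initial estimate. See Zhang and Zhou (2016) and Gao et al. (2017) for community detection, Lu and Zhou (2016) for sub-Gaussian mixtures, and Dreveton et al. (2024) for exponential families. A recurring difficulty is that the initial labels, the fitted parameters and the observation being classified are dependent. For vertex clustering with a fixed number of communities, Zhou (2026) handles initializers computed from the same graph by leave-one-out comparisons.

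The closest work is Lyu, Li and Xia (2023), hereafter LLX. Their Theorem 4 shows that a two-stage algorithm has error $\exp(-[1-o(1)]I^*)$ under MMSBM. It allows very sparse layers, a growing number of communities, and an initializer that depends on the data in any way. Their Theorem 6 is the matching lower bound. Their proof of the upper bound (Appendix C.6) has four main parts:

- a comparison with oracle block averages, by a union bound over all initial labelings;
- an exponential moment bound for the squared error of leave-one-out averages;
- a concavity argument that removes a layer from its own cluster;
- an expansion of the tilted moment generating function in canonical parameters.

A second analysis, based on a covering argument (Appendix C.7), is used to combine the refinement with their tensor initializer.

We replace all of these by a Taylor expansion and one elementary lemma. The first-order error of the fitted log-likelihood involves the other layers through a single direction, the score of the layer being classified. Given that layer, this is an average of independent scalars, and changing a fraction $\eta$ of its index set moves it by about $\sqrt\eta$ standard deviations at most. The same bound in the coordinate directions controls the second-order error. The layer's own contribution to the average needs only the Cauchy–Schwarz inequality.

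This kind of stability is known in robust statistics as resilience (Steinhardt et al., 2018; Diakonikolas et al., 2020). We prove the version we need through an exponential moment of transformed variables, in the spirit of Catoni (2012). From LLX we keep the separation into an oracle test and a perturbation, and the union bound over sets of mislabeled vertices.

For the lower bound we use, as LLX do, the method of tilting and Chebyshev's inequality due to Shannon et al. (1967). Zhou and Li (2018) obtain the exact prefactor by this change of measure when the log odds ratios are bounded. That condition can fail here, since edge probabilities may approach one. LLX deal with this by a case analysis and lose $O((I^*)^{3/4})$ in the exponent. Our choice of tilt needs no such cases and loses $O(\sqrt{I^*})$.

In summary, we prove Theorems 4 and 6 of LLX and their Poisson versions, Theorems 8 and A.2, for the same algorithm and under the same or weaker assumptions. No result of LLX is used in these proofs. As in their Theorem 4, the accuracy of the initializer is a hypothesis, and we do not reprove their separate result on tensor initialization.

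Section 2 states the results for binary networks and Section 3 those for count networks. Section 4 contains some remarks. All proofs are in Appendix A.

We write $x\lesssim y$ if $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$. Constants $c,C>0$ depend only on the fixed model constants. The Euclidean and maximum norms are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $\triangle$ is the symmetric difference of sets. Limits are taken as $n\to\infty$, and all other parameters may vary with $n$.

## 2 Two-stage clustering for binary networks

### 2.1 The mixture block model

Let $\mathcal J=\{\omega=(\omega_1,\omega_2):1\le\omega_1\le\omega_2\le d\}$. Component $m\in[2]$ has a community assignment $\sigma_m:[d]\to[K]$, a symmetric matrix $\mathbf B_m\in(0,1)^{K\times K}$, and edge probabilities $\mathbf P_m(\omega)=\mathbf B_m(\sigma_m(\omega_1),\sigma_m(\omega_2))$. For unknown labels $\mathbf z^*\in[2]^n$ we observe independent variables
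$$
\mathbf X_j(\omega)\sim\mathrm{Bernoulli}\big(\mathbf P_{z_j^*}(\omega)\big),\qquad j\in[n],\ \omega\in\mathcal J .
$$
The loss is $h(\mathbf z,\mathbf z^*)=\min_\pi n^{-1}|\{j:z_j\ne\pi(z_j^*)\}|$, where $\pi$ ranges over permutations of $[2]$.

Put $\bar p=\max_{m,\omega}\mathbf P_m(\omega)$. We assume that, for fixed $\alpha,\beta,\Gamma\ge1$ and all $m,k,\omega$,
$$
\frac n{2\alpha}\le|\{j:z_j^*=m\}|\le\frac{\alpha n}2,\qquad
\frac d{\beta K}\le|\sigma_m^{-1}(k)|\le\frac{\beta d}K,\qquad
\mathbf P_m(\omega)\ge\frac{\bar p}\Gamma. \tag{1}
$$
The parameter space of LLX satisfies (1) with $\Gamma=\gamma^3$, where $\gamma$ is their homogeneity constant. The expected number of edges in a layer is of order
$$
M:=d^2\bar p .
$$
In the notation of LLX, $M\asymp\bar a(1+d/n)$. With $f_m$ the mass function of one layer from component $m$, the Chernoff information is
$$
I^*=-\min_{0\le s\le1}\psi(s),\qquad \psi(s)=\log\sum_{\mathbf x}f_1(\mathbf x)^{1-s}f_2(\mathbf x)^s .
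$$

### 2.2 The two-stage algorithm

For one entry let $\ell(x;\theta)=x\log\theta+(1-x)\log(1-\theta)$, and for a layer let $\ell(\mathbf X;\mathbf P)=\sum_\omega\ell(\mathbf X(\omega);\mathbf P(\omega))$. Algorithm 1 of LLX is as follows.

1. Obtain initial estimates $(\widetilde{\mathbf z},\widetilde\sigma_1,\widetilde\sigma_2)$ by any method.
2. Let $\widehat{\mathbf B}_m(k,l)$ be the average of $\mathbf X_j(\omega)$ over all $(j,\omega)$ with $\widetilde z_j=m$ and $\{\widetilde\sigma_m(\omega_1),\widetilde\sigma_m(\omega_2)\}=\{k,l\}$. Set $\widehat{\mathbf P}_m(\omega)=\widehat{\mathbf B}_m(\widetilde\sigma_m(\omega_1),\widetilde\sigma_m(\omega_2))$.
3. Output $\widehat z_i\in\arg\max_m\ell(\mathbf X_i;\widehat{\mathbf P}_m)$ for each $i\in[n]$.

Ties and undefined quantities may be resolved arbitrarily.

### 2.3 Statistical guarantee for the refinement

Let $\eta_z,\eta_\sigma\ge0$ be deterministic. Let $\mathcal A_0$ be the event that, after relabeling the estimated components and their communities,
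$$
|\{j:\widetilde z_j\ne z_j^*\}|\le n\eta_z,\qquad
|\{v:\widetilde\sigma_m(v)\ne\sigma_m(v)\}|\le d\eta_\sigma\quad(m=1,2).
$$
Relabeling does not change the loss, so on $\mathcal A_0$ we always use these aligned labels. We assume
$$
I^*\to\infty,\qquad K^2\log n=o(n), \tag{2}
$$
$$
\eta_z=o\Big(1\wedge\frac{I^*}{K^2}\Big),\qquad
\eta_\sigma=o\Big(\frac{I^*}{K^2M}\Big),\qquad
d\eta_\sigma\log\frac1{\eta_\sigma}=o(I^*), \tag{3}
$$
where the last condition is void if $\eta_\sigma=0$. The key fact is that the fitted log-likelihood is accurate to $o(I^*)$, except on an event as rare as an error of the oracle test.

**Lemma 1.** *Assume (1)–(3) and $\bar p\le1-c_0$ for a fixed $c_0\in(0,1)$. There is a deterministic sequence $\rho_n\to0$ with the following property. For each $i\in[n]$ and $m\in[2]$, on $\mathcal A_0$ and outside an event of probability at most $Ce^{-I^*}$, the estimate $\widehat{\mathbf P}_m$ is well defined and*
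$$
\big|\ell(\mathbf X_i;\widehat{\mathbf P}_m)-\ell(\mathbf X_i;\mathbf P_m)\big|\le\rho_nI^* .
$$

**Theorem 2.** *Under the assumptions of Lemma 1,*
$$
\mathbb E\,h(\widehat{\mathbf z},\mathbf z^*)\le\exp(-[1-o(1)]I^*)+\mathbb P(\mathcal A_0^c).
$$
*For every $\epsilon\in(0,1)$ there is also an event $\mathcal A_1$ with $\mathbb P(\mathcal A_1)\ge1-\exp(-(I^*)^{1-\epsilon})$ such that $h(\widehat{\mathbf z},\mathbf z^*)\le\exp(-[1-o(1)]I^*)$ on $\mathcal A_0\cap\mathcal A_1$.*

When $\mathbb P(\mathcal A_0^c)\le Cn^{-2}$, these are the conclusions of Theorem 4 of LLX. That theorem assumes (1), (2), the bound on $\bar p$ and the last two conditions in (3). It also assumes $\eta_z=o(I^*/(K^2M))$, which implies the first condition in (3) because $I^*\lesssim M$; see (A.1). Its remaining hypotheses are not needed.

Theorem 2 also replaces the second refinement analysis of LLX. In their Corollary 2 one has $\eta_z\to0$, $K^2=o(I^*)$ and $K^6\lesssim n/\log n$, and their initialization theorem gives $\eta_\sigma=0$. Thus (2) and (3) hold, and that corollary follows from their initialization theorem and Theorem 2.

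### 2.4 Minimax lower bound

**Theorem 3.** *Fix $\alpha>1$, and let $\mathcal Z_\alpha$ be the set of label vectors allowed by (1). There is $c_\alpha>0$ such that, for all large $n$ and all components satisfying (1),*
$$
\inf_{\widehat{\mathbf z}}\sup_{\mathbf z^*\in\mathcal Z_\alpha}\mathbb E\,h(\widehat{\mathbf z},\mathbf z^*)\ge c_\alpha\exp\big(-I^*-\sqrt{32\Gamma I^*}\big).
$$
*The infimum includes estimators that know $\mathbf P_1$ and $\mathbf P_2$.*

For $I^*\to\infty$ the right side is $\exp(-[1+o(1)]I^*)$, which is Theorem 6 of LLX. The edge probabilities need not be bounded away from one.

## 3 Two-stage clustering for count networks

In the mixture multi-layer Poisson block model (MMPBM), the entries of $\mathbf B_m$ are positive reals and $\mathbf X_j(\omega)\sim\mathrm{Poisson}(\mathbf P_{z_j^*}(\omega))$. The algorithm uses $\ell(x;\theta)=x\log\theta-\theta$. All other definitions are unchanged, and now
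$$
\psi(s)=\sum_\omega\big[\mathbf P_1(\omega)^{1-s}\mathbf P_2(\omega)^s-(1-s)\mathbf P_1(\omega)-s\mathbf P_2(\omega)\big]. \tag{4}
$$

**Theorem 4.** *Lemma 1 and Theorems 2 and 3 hold under MMPBM, with no upper bound on $\bar p$.*

This contains Theorems 8 and A.2 of LLX. Their Theorem 8 assumes $\eta_z\vee\eta_\sigma=o(I^*/(K^2M))$ and $\bar p\gtrsim1$. The last condition in (3) is then automatic, since $d\eta_\sigma\log(1/\eta_\sigma)\lesssim d\sqrt{\eta_\sigma}=o(\sqrt{I^*})$.

## 4 Discussions

When $I^*\ll M$, the two components are close relative to their density. The condition of LLX on the initial layer labels becomes more demanding in this regime, whereas the first condition in (3) does not involve $M$. The reason is that a mislabeled layer biases the estimates only along the block averages of $\mathbf P_2-\mathbf P_1$, which are then small as well. A mislabeled vertex can change an edge probability by order $\bar p$, and the condition on $\eta_\sigma$ still involves $M$. We do not claim that (3) is necessary.

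The lower bound needs some regularity of the two distributions. For a single observation from $\mathrm{Bernoulli}(t)$ or $\mathrm{Bernoulli}(1-t)$ with $t\to0$, the Bayes error is $t=\exp(-[2+o(1)]I^*)$. For this reason we prove the testing bound directly, and do not invoke the bound stated for arbitrary mixtures by Dreveton et al. (2024).

## Appendix A. Proof of Main Results

Every argument below treats both models, which proves Theorem 4. Write $I=I^*$. We use two elementary facts. The first is
$$
\sum_\omega[\mathbf P_1(\omega)-\mathbf P_2(\omega)]^2\le8\bar pI,\qquad I\lesssim M, \tag{A.1}
$$
where the second bound uses $\bar p\le1-c_0$ in the Bernoulli case. Indeed, $I\ge-\psi(1/2)\ge\frac12\sum_\omega(\sqrt{\mathbf P_1(\omega)}-\sqrt{\mathbf P_2(\omega)})^2$, by (4) or by applying $-\log x\ge1-x$ to each edge. Keeping only the empty network in the sum defining $\psi$ gives $I\le-\log\min_mf_m(\mathbf 0)\lesssim M$.

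The second fact is that a sum $W$ of independent Bernoulli or Poisson variables satisfies
$$
\log\mathbb Ee^{\lambda W}\le(e^\lambda-1)\mathbb EW\quad(\lambda\in\mathbb R),\qquad
\log\mathbb Ee^{\lambda(W-\mathbb EW)}\le\lambda^2\,\mathbb EW\quad(|\lambda|\le1). \tag{A.2}
$$

### A.1 Sums over data-dependent sets

**Lemma A.1.** *Let $Z_1,\dots,Z_N$ be independent, with $\mathbb Ee^{\pm Z_j}\le e^{v_j}$ and $\sum_jv_j\le u$, where $v_j\ge0$ and $u\ge1$. Fix $S_0\subseteq[N]$. With probability at least $1-3e^{-u}$,*
$$
\Big(\sum_jZ_j^2\Big)^{1/2}\le4u,\qquad\text{and}\qquad
\Big|\sum_{j\in S}Z_j\Big|\le4u+2\sqrt{u\,|S\triangle S_0|}\quad\text{for all }S\subseteq[N].
$$

*Proof.* The three variables $\exp(\pm\sum_{j\in S_0}Z_j)$ and $\prod_j\cosh Z_j$ have means at most $e^u$. By Markov's inequality, all three are at most $e^{2u}$ with the stated probability. On this event $|\sum_{j\in S_0}Z_j|\le2u$, and the numbers $a_j=\log\cosh Z_j\ge0$ sum to at most $2u$. Inverting the hyperbolic cosine gives
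$$
|Z_j|=a_j+\log\big(1+\sqrt{1-e^{-2a_j}}\big)\le a_j+\sqrt{2a_j}.
$$
The triangle inequality yields $(\sum_jZ_j^2)^{1/2}\le2u+2\sqrt u\le4u$. The Cauchy–Schwarz inequality yields $\sum_{j\in S\triangle S_0}|Z_j|\le2u+2\sqrt{u|S\triangle S_0|}$. ∎

### A.2 Proof of Lemma 1

Fix $i$ and $m$, and take $n$ large. We discard events of total probability $O(e^{-I})$. Outside them, our bounds hold simultaneously for all initial labelings allowed by $\mathcal A_0$, so the initializer may depend on the data in any way. All $o(\cdot)$ bounds are deterministic and uniform in $i$, $m$ and the block.

The true assignment $\sigma_m$ divides $\mathcal J$ into at most $K^2$ blocks $A_b$, indexed by the unordered pairs $b=\{k,l\}$. Block $b$ has size $N_b\asymp d^2/K^2$, and $\mathbf P_m$ has a constant value $B_b$ on it. Put
$$
\mu=\bar p\max_bN_b\asymp\frac M{K^2},\qquad
Y_j(b)=\sum_{\omega\in A_b}\mathbf X_j(\omega),\qquad \xi_j=Y_j-\mathbb EY_j .
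$$
The variables $\xi_j(b)$ are independent. By (A.2), $\log\mathbb Ee^{\lambda\xi_j(b)}\le\mu\lambda^2$ for $|\lambda|\le1$.

The mean of $Y_j(b)$ is $N_bB_b$ if $z_j^*=m$, and $N_bB_b+\Delta(b)$ otherwise, where $\Delta(b)=\sum_{\omega\in A_b}[\mathbf P_{3-m}(\omega)-\mathbf P_m(\omega)]$. By Cauchy–Schwarz and (A.1),
$$
\|\Delta\|_\infty\le\mu,\qquad\|\Delta\|^2\le8\mu I. \tag{A.3}
$$

Let $V(\theta)=\theta(1-\theta)$ in the Bernoulli case. In the Poisson case let $V(\theta)=\theta$ and $c_0=1$. For $\theta$ in the interval $U=[\bar p/(2\Gamma),(1+c_0)\bar p]$ we have $V(\theta)\asymp\bar p$ and
$$
\partial_\theta\ell(x;\theta)=\frac{x-\theta}{V(\theta)},\qquad
|\partial_\theta\ell(x;\theta)|+\bar p\,|\partial_\theta^2\ell(x;\theta)|\lesssim1+\frac x{\bar p}. \tag{A.4}
$$
The Taylor expansion in Step 3 involves the following score vector and quadratic form, both functions of $\mathbf X_i$ alone:
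$$
g(b)=\frac{Y_i(b)-N_bB_b}{N_bV(B_b)},\qquad q(x)=\frac1{\mu^2}\sum_b[Y_i(b)+\mu]\,x(b)^2 .
$$
Note that $N_bV(B_b)\asymp\mu$, and that the vector of numerators of $g$ is $\xi_i$ or $\xi_i+\Delta$.

**Step 1: the layer being classified.** Let $w$ be a deterministic vector with $\|w\|_\infty\lesssim1$ and $\mu\|w\|^2\lesssim I$. Apply Lemma A.1 to $Z_b=c\,w(b)\xi_i(b)$ for a small constant $c$, with $u=I$ and $S_0$ the set of all blocks. With probability at least $1-3e^{-I}$,
$$
|\langle w,\xi_i\rangle|+\Big(\sum_bw(b)^2\xi_i(b)^2\Big)^{1/2}\lesssim I .
$$
By (A.1) and (A.3), we may take $w(b)$ to be $\sqrt{I/M}$, or $\Delta(b)/(N_bV(B_b))$, or $\Delta(b)^2/\mu^2$. The first choice, together with $\|\Delta\|\lesssim\sqrt{MI}\lesssim M$, gives
$$
\|\xi_i\|+\mu\|g\|\lesssim\sqrt{MI},\qquad\sum_b[Y_i(b)+\mu]\lesssim M. \tag{A.5}
$$
For the other two choices, $\langle w,\xi_i\rangle$ differs from $\langle g,\Delta\rangle$ and $q(\Delta)$, respectively, by $O(\|\Delta\|^2/\mu)=O(I)$. Hence
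$$
|\langle g,\Delta\rangle|+q(\Delta)\lesssim I. \tag{A.6}
$$

**Step 2: the pooled noise.** Let $S=\{j:\widetilde z_j=m\}$ and $S_0=\{j:z_j^*=m\}$. On $\mathcal A_0$ we have $|S\triangle S_0|\le n\eta_z$, so $|S|\asymp n$. Put
$$
\bar\xi=\frac1{|S|}\sum_{j\in S}\xi_j,\qquad u=I+2\log K,\qquad
\delta^2=\frac{K^2}I\Big(\frac un+\eta_z\Big),\qquad\lambda=\sqrt{\frac u{n\mu}} .
$$
By (2) and (3), $\delta\to0$. Also $\lambda^2\lesssim\delta^2I/M\to0$.

Let $w$ be a unit vector that is a function of $\mathbf X_i$. Given $\mathbf X_i$, the variables $Z_j=\lambda\langle w,\xi_j\rangle$, $j\ne i$, are independent and satisfy $\log\mathbb E(e^{\pm Z_j}\mid\mathbf X_i)\le\mu\lambda^2=u/n$. Apply Lemma A.1 conditionally, with the fixed set $S_0\setminus\{i\}$. With probability at least $1-3e^{-u}$, for all admissible $S$,
$$
\Big|\sum_{j\in S\setminus\{i\}}\langle w,\xi_j\rangle\Big|
\le\frac{4u+2\sqrt{un\eta_z}}\lambda\lesssim\sqrt{n\mu(u+n\eta_z)} .
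$$
The term $j=i$ obeys the same bound, because $\|\xi_i\|\lesssim\sqrt{K^2\mu I}\le\sqrt{n\mu u}$ by (A.5). Dividing by $|S|$, we get
$$
|\langle w,\bar\xi\rangle|\lesssim\sqrt{\mu(u/n+\eta_z)}\asymp\delta\mu\sqrt{I/M}.
$$
Use this for every coordinate vector and, if $g\ne0$, for $w=g/\|g\|$. The total failure probability is at most $3(K^2+1)e^{-u}\le6e^{-I}$. Together with (A.5), it gives
$$
\|\bar\xi\|_\infty\lesssim\delta\mu\sqrt{I/M},\qquad|\langle g,\bar\xi\rangle|\lesssim\delta I,\qquad q(\bar\xi)\lesssim\delta^2I. \tag{A.7}
$$

**Step 3: Taylor expansion.** Let $\overline B_b$ and $\overline{\mathbf P}_m$ be the estimates computed from the initial layer labels $\widetilde{\mathbf z}$ and the true communities $\sigma_m$. The vector $r(b)=N_b(\overline B_b-B_b)$ is exactly
$$
r=\bar\xi+t\Delta,\qquad t=\frac{|S\setminus S_0|}{|S|}\lesssim\eta_z .
$$
By (A.3) and (A.7), $\|r\|_\infty=o(\mu)$. Thus $\overline B_b=B_b+o(\bar p)\in U$. Expand each entry's log-likelihood around $B_b$. By (A.4), the linear terms sum to $\langle g,r\rangle$ and the remainders to $O(q(r))$. Therefore (A.6) and (A.7) give
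$$
\begin{aligned}
\big|\ell(\mathbf X_i;\overline{\mathbf P}_m)-\ell(\mathbf X_i;\mathbf P_m)\big|
&\lesssim|\langle g,\bar\xi\rangle|+t|\langle g,\Delta\rangle|+q(\bar\xi)+t^2q(\Delta)\\
&\lesssim(\delta+\eta_z)I=o(I).
\end{aligned} \tag{A.8}
$$
If $\eta_\sigma=0$, then $\widehat{\mathbf P}_m=\overline{\mathbf P}_m$ and we are done.

**Step 4: mislabeled vertices.** Let $D\subseteq\mathcal J$ be the set of pairs containing a vertex at which $\widetilde\sigma_m\ne\sigma_m$. On $\mathcal A_0$ we have $|D|\le\eta_\sigma d^2$. The number of possible sets $D$ is at most
$$
\sum_{k\le d\eta_\sigma}\binom dk\le e^H,\qquad H=d\eta_\sigma\log(e/\eta_\sigma)=o(I).
$$
Put $W_j=\sum_{\omega\in D}\mathbf X_j(\omega)$ and $\Lambda=\log\big(I/(\eta_\sigma K^2M)\big)$. By (3), $\Lambda\to\infty$. For each fixed $D$, (A.2) gives $\log\mathbb Ee^{\Lambda W_j}\le e^\Lambda\eta_\sigma M=I/K^2$. By Markov's inequality and a union bound, with probability at least $1-2e^{-I}$, every possible $D$ satisfies
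$$
W_i\le\frac{I/K^2+H+I}\Lambda=o(I),\qquad
\sum_{j=1}^nW_j\le\frac{nI/K^2+H+I}\Lambda=o\Big(\frac{nI}{K^2}\Big).
$$

Replacing $\sigma_m$ by $\widetilde\sigma_m$ changes each block only within $D$. So the numerator of a block average changes by at most $\sum_jW_j$. Its denominator $|S|N_b\asymp nd^2/K^2$ is multiplied by $1+O(K^2\eta_\sigma)=1+o(I/M)$. Each block average therefore changes by $o(I/d^2)=o(\bar pI/M)$, and stays in $U$.

It follows that $|\widehat{\mathbf P}_m-\overline{\mathbf P}_m|$ is $o(\bar pI/M)$ off $D$ and $O(\bar p)$ on $D$. By (A.4) and (A.5),
$$
\big|\ell(\mathbf X_i;\widehat{\mathbf P}_m)-\ell(\mathbf X_i;\overline{\mathbf P}_m)\big|
\lesssim o\Big(\frac IM\Big)\Big(M+\sum_bY_i(b)\Big)+\eta_\sigma M+W_i=o(I).
$$
Together with (A.8), this proves the lemma. ∎

### A.3 Proof of Theorem 2

Fix $i$, let $m=z_i^*$, and put $L_i=\ell(\mathbf X_i;\mathbf P_{3-m})-\ell(\mathbf X_i;\mathbf P_m)$. By the definition of $I$, there is $s\in[0,1]$ with $\mathbb Ee^{sL_i}=e^{-I}$. On $\mathcal A_0$, outside the two exceptional events of Lemma 1, an error at layer $i$ forces $L_i\ge-2\rho_nI$. By Markov's inequality,
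$$
\mathbb P(\mathcal A_0,\ \widehat z_i\ne z_i^*)\le e^{-(1-2\rho_n)I}+2Ce^{-I}=:R_n=e^{-[1-o(1)]I}.
$$
Averaging over $i$ gives $\mathbb E[h(\widehat{\mathbf z},\mathbf z^*)\mathbf 1_{\mathcal A_0}]\le R_n$. Since $h\le1$, the first claim follows. For the second, take
$$
\mathcal A_1=\big\{h(\widehat{\mathbf z},\mathbf z^*)\mathbf 1_{\mathcal A_0}\le R_n\exp(I^{1-\epsilon})\big\}
$$
and use Markov's inequality and $I^{1-\epsilon}=o(I)$. ∎

### A.4 Proof of Theorem 3

**Lemma A.2.** *Under the last condition in (1),*
$$
\sum_{\mathbf x}\min\{f_1(\mathbf x),f_2(\mathbf x)\}\ge\tfrac34\exp\big(-I-\sqrt{32\Gamma I}\big).
$$

*Proof.* We may assume $I>0$, since otherwise $f_1=f_2$. For $s\in(0,1)$ put $\tau=s\wedge(1-s)$. We first show that
$$
\tau^2\psi''(s)\le2\Gamma I. \tag{A.9}
$$
Let $F$ be an affine function plus a positive combination of exponentials $s\mapsto e^{sy}$. Since $x^2\le e^x+e^{-x}-2$,
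$$
\tau^2F''(s)\le F(s+\tau)+F(s-\tau)-2F(s).
$$
In the Poisson case take $F=\psi$, as (4) permits. Then (A.9) follows from $-I\le\psi\le0$ on $[0,1]$.

In the Bernoulli case $\psi=\sum_\omega\log F_\omega$, where
$$
F_\omega(s)=\mathbf P_1(\omega)^{1-s}\mathbf P_2(\omega)^s+[1-\mathbf P_1(\omega)]^{1-s}[1-\mathbf P_2(\omega)]^s .
$$
On $[0,1]$ we have $1\ge F_\omega\ge1-|\mathbf P_1(\omega)-\mathbf P_2(\omega)|\ge1/\Gamma$. Hence
$$
\tau^2(\log F_\omega)''(s)\le\Gamma\tau^2F_\omega''(s)\le2\Gamma[1-F_\omega(s)]\le-2\Gamma\log F_\omega(s),
$$
and summing over $\omega$ gives (A.9).

Let $\kappa=\sqrt{8\Gamma I}$. Since $\psi'$ is continuous on $[0,1]$, the intermediate value theorem provides $s\in(0,1)$ with
$$
\psi'(s)=\frac\kappa s-\frac\kappa{1-s}.
$$
Under the mass function $Q=e^{-\psi(s)}f_1^{1-s}f_2^s$, the variable $L=\log(f_2/f_1)$ has mean $\psi'(s)$ and variance $\psi''(s)\le\kappa^2/(4\tau^2)$. Since $1/\tau\le1/s+1/(1-s)$, Chebyshev's inequality shows that the set
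$$
\Big\{-\frac{2\kappa}{1-s}\le L\le\frac{2\kappa}s\Big\}
$$
has $Q$-probability at least $3/4$. On this set, both $f_1=Qe^{\psi(s)-sL}$ and $f_2=Qe^{\psi(s)+(1-s)L}$ are at least $Qe^{-I-2\kappa}$. Summing over the set proves the lemma. ∎

The reduction from clustering to testing fixes most labels, as in Gao et al. (2018) and LLX. Let $k=\lfloor(1-1/\alpha)n/3\rfloor$. Fix $n-k$ labels, split as evenly as possible between the components, and draw the other $k$ independently and uniformly. Each cluster size is within $(k+1)/2$ of $n/2$, so $\mathbf z^*\in\mathcal Z_\alpha$ for large $n$.

Given any estimator, swap its two labels if necessary so that it agrees with at least half of the fixed labels. The result is an estimator with the same loss, and it differs from the swapped version of $\mathbf z^*$ in at least $(n-k)/2\ge k$ places. Hence $n\,h(\widehat{\mathbf z},\mathbf z^*)$ is at least the number of its errors on the $k$ random labels.

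For each random label, the pair $(z_i^*,\mathbf X_i)$ is independent of the other layers. The label is therefore misestimated with probability at least $\frac12\sum_{\mathbf x}\min\{f_1(\mathbf x),f_2(\mathbf x)\}$. By Lemma A.2, the average risk, and hence the maximum risk, is at least
$$
\frac{3k}{8n}\exp\big(-I-\sqrt{32\Gamma I}\big).
$$
Since $k/n\to(1-1/\alpha)/3>0$, the theorem follows. ∎
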